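# Alternative Stable Vortices in Any Number and with Prescribed Filament Tensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the FitzHugh–Nagumo model have shown that two stable spiral waves can coexist in one medium and have filament tensions of opposite signs. The effect was attributed to delayed after-depolarization (DAD). We prove that it can be produced in any reaction-diffusion medium with a nondegenerate stable spiral, and that neither the number of vortices nor their tensions are restricted. DADs are represented by weakly damped local oscillators, coupled arbitrarily weakly to the medium. Explicit formulas in terms of the Response Functions of the original spiral give the frequency, linear stability and tension of each resulting vortex. One oscillator suffices for a fast vortex with positive tension and a slow vortex with negative tension. With $N$ oscillators there can be $N$ stable vortices with distinct periods and any $N$ prescribed tensions.

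> Re-entrant cardiac arrhythmias are driven by vortices of electrical excitation. In three dimensions a vortex turns around a filament, which straightens if its tension is positive and lengthens if it is negative. Tissue that supports several kinds of vortex may therefore behave in an orderly or a turbulent way, depending on its history. We show how this can arise from a faint damped oscillation following each excitation. The oscillation stores an imprint of the vortex. Its action on the rotation phase selects among several periods, while its action on the position changes the tension. The two actions can be adjusted independently.

## I. Introduction

Winfree [1] found that the FitzHugh–Nagumo (FHN) model can support stable spirals of different periods at the same parameter values. Foulkes, Barkley, Biktashev and Biktasheva [2] computed the filament tensions of two such vortices and found a parameter interval in which the signs are opposite. They suggested that similar behavior should occur in other media with DADs. Their evidence was numerical and concerned two vortices in one model.

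The theory of filament tension [3–5] has since been extended to buckling and meander [6], and a change of sign with ring radius has been measured in simulations [7]. External forcing can also counteract negative tension [8]. The rigorous theory of Sandstede and Scheel [9] treats the spectrum of a given spiral and its persistence under regular perturbations. We know of no earlier result determining how many stable vortices can coexist, or which tensions they can have.

We start from a medium

$$\partial_t\mathbf u=\mathbf D\nabla^2\mathbf u+\mathbf f(\mathbf u),\tag{1}$$

with $\mathbf f$ smooth and $\mathbf D\ne0$ diagonal and non-negative. Any non-diffusing component is assumed to have kinetics $f_i=-\gamma_iu_i+{}$(a function of the diffusing components), with $\gamma_i>0$. This includes the FHN and Barkley models. Let $\mathbf u=\mathbf U(r,\theta+t)$ be a spiral wave, with time scaled so that its angular velocity is 1.

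We add $N$ non-diffusing complex variables, tuned near a harmonic $n\ge1$ of the spiral:

$$
\begin{aligned}
\partial_t\mathbf u&=\mathbf D\nabla^2\mathbf u+\mathbf f(\mathbf u)+2\epsilon\,\mathrm{Re}\sum_{a=1}^N\mathbf g_a(\mathbf u)\,w_a,\\
\partial_tw_a&=(in-\epsilon\sigma_a)\,w_a+\epsilon\,h(\mathbf u).
\end{aligned}\tag{2}
$$

Here $h$ is real, the $\mathbf g_a$ are complex, and $\mathrm{Re}\,\sigma_a>0$. If the kinetics of (1) have a linearly stable rest state, we subtract a constant from $h$ so that it vanishes there. The rest state then remains stable for small $\epsilon$, but is approached with a small damped oscillation. This is our model of DAD.

A filament of small curvature $\kappa$ has normal velocity $b_2\kappa$ and binormal velocity $c_3\kappa$, and $b_2$ is its tension. Write $B=b_2+ic_3$, and let $B_0$ be the value for $\mathbf U$. Stability and the assumptions (A1)–(A3) are defined in Sec. II A.

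**Theorem.** *Let $\mathbf U$ satisfy (A1)–(A3), let $B_0\neq0$, and fix $n\geq1$. For all sufficiently small $\epsilon>0$, each of the following can be achieved with polynomials $h,\mathbf g_a$ and constants $\sigma_a$ that remain bounded as $\epsilon\to0$.*

*(a) With one oscillator, (2) has two stable spirals. The faster has positive tension and the slower has negative tension.*

*(b) Let $B_1,\dots,B_N$ be any prescribed complex numbers off the ray $\{-tB_0:t\ge0\}$. With $N$ oscillators, (2) has $N$ stable spirals with distinct periods, whose values of $b_2+ic_3$ are exactly $B_1,\dots,B_N$. In particular, the tensions can be any $N$ real numbers.*

Section II gives formulas for the frequencies, stability and tensions. They are proved in Secs. III and IV A, and the theorem is deduced in Secs. IV B and IV C. A far-field estimate is left to the Appendix.

## II. Asymptotic Predictions

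### A. Response Functions and assumptions

In the co-rotating frame, the linearization about $\mathbf U$ is

$$L=\mathbf D\nabla^2-\partial_\theta+\mathbf f'(\mathbf U).$$

Put $\xi_0=\partial_\theta$ and $\xi_{\pm1}=\partial_x\mp i\partial_y$. The Goldstone modes $\mathbf V^{(j)}=\xi_j\mathbf U$ have eigenvalues $ij$, for $j=0,\pm1$.

A spiral carries disturbances outwards. As in Ref. [9], we therefore measure them in the space $\mathcal H=L^2(\mathbb R^2,e^{-2\eta r}dx\,dy)$, with $\eta>0$. We call a spiral *stable* if its three symmetry eigenvalues are algebraically simple and the linearized evolution decays exponentially on the complementary invariant subspace.

**(A1) Archimedean far field.** $\mathbf U$ is smooth, and it and its derivatives in $(r,\theta)$ are bounded. As $r\to\infty$, $\mathbf U-\mathbf U_\infty(\theta+\Theta(r))\to0$ with $\Theta'\to k\ne0$. On $2\pi$-periodic functions, the operator

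$$L_\infty(\nu)=\mathbf D(k\partial_\theta+\nu)^2-\partial_\theta+\mathbf f'(\mathbf U_\infty)$$

is invertible for imaginary $\nu\neq0$. The kernel of $L_\infty(0)$ is spanned by $\mathbf U_\infty'\neq0$, and its range does not contain $\mathbf D\mathbf U_\infty''$. These spectral conditions hold for a stable wave train with nonzero group velocity.

**(A2) Stability.** $\mathbf U$ is stable for every sufficiently small $\eta>0$.

By (A2), the adjoint eigenfunctions, or Response Functions (RFs), $\mathbf W^{(j)}$ are exponentially localized. We use the product $\langle\mathbf W,\mathbf V\rangle=\int\overline{\mathbf W}\cdot\mathbf V\,dx\,dy$ and normalize $\langle\mathbf W^{(j)},\mathbf V^{(j)}\rangle=1$. Then $\mathbf W^{(0)}$ is real and $\mathbf W^{(-1)}=\overline{\mathbf W^{(1)}}$. The filament coefficients are [2,4]

$$B_0=\langle\mathbf W^{(1)},\mathbf D\mathbf V^{(1)}\rangle.\tag{3}$$

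The same formula, applied to the whole system (2), defines $B$ for its spirals.

**(A3) A well-defined tip.** There is a point $\mathbf r_*$ at which $\nabla\mathbf U$ has rank two, such that $\mathbf U(\mathbf r)\to\mathbf U(\mathbf r_*)$ only if $\mathbf r\to\mathbf r_*$. At this point $\mathbf W^{(1)}\neq0$ and $\mathbf D\nabla\mathbf W^{(0)}\ne0$.

For two components, the first part of (A3) says that two isolines cross once and transversally, at values avoided by the far field. This is the usual definition of a tip. If $\mathbf D>0$ and $\mathbf f$ is analytic, the second part follows after moving $\mathbf r_*$ slightly, because the RFs are then analytic and nonconstant.

### B. Frequency, stability and tension

Let $P_l$ project onto the angular harmonic $e^{il\theta}$, and put $\psi=P_nh(\mathbf U)$. Each coupling enters through three RF integrals,

$$p_j^a=\langle\mathbf W^{(j)},\mathbf g_a(\mathbf U)\,\xi_j\psi\rangle,\qquad j=0,\pm1.\tag{4}$$

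For real $\delta$, put $m_a=\sigma_a+i\delta$. The frequency shift will be selected by

$$\delta=2\,\mathrm{Im}\,K(\delta),\qquad K(\delta)=\sum_a\frac{p_0^a}{m_a},\tag{5}$$

and stability will be decided by

$$M_j(s)=1+\sum_a\left[\frac{p_j^a}{m_a(s+m_a)}+\frac{\overline{p_{-j}^a}}{\bar m_a(s+\bar m_a)}\right].\tag{6}$$

Note that $M_{-1}(s)=\overline{M_1(\bar s)}$, and that $M_0(0)$ is the derivative of $\delta-2\,\mathrm{Im}\,K(\delta)$.

**Proposition.** *Assume (A1) and (A2). For small $\epsilon>0$, each simple root $\delta$ of (5) gives a spiral of (2) with angular velocity $\omega=1+\epsilon\delta/n+O(\epsilon^2)$. It is unstable if $M_0$ or $M_1$ has a zero with $\mathrm{Re}\,s>0$. If neither has a zero with $\mathrm{Re}\,s\geq0$, it is stable, and*

$$b_2+ic_3=\frac{B_0}{M_1(0)}+O(\epsilon).\tag{7}$$

For these spirals, the radius in the weight of $\mathcal H$ is stretched by a factor $1+O(\epsilon)$, as described in Sec. III A.

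### C. Independence of the three integrals

**Lemma.** *Under (A2) and (A3), there is a polynomial $h$ for which $(p_{-1},p_0,p_1)$ takes every value in $\mathbb C^3$ as $\mathbf g$ ranges over a three-dimensional complex space of polynomials.*

*Proof.* By (A3), there is a small disk $\Omega$ about $\mathbf r_*$ such that every smooth function supported in $\Omega$ is a smooth function of $\mathbf U$ on the whole plane.

We first show that the tensors $\overline{\mathbf W^{(j)}}\otimes\xi_j$ are linearly independent on $\Omega$. With $\zeta=x+iy$ we have $\xi_0=\tfrac i2(\zeta\xi_1-\bar\zeta\xi_{-1})$. A linear relation with coefficients $\alpha_j$ thus gives

$$\alpha_1\mathbf W^{(-1)}+\tfrac i2\alpha_0\zeta\mathbf W^{(0)}=0,\qquad\alpha_{-1}\mathbf W^{(1)}-\tfrac i2\alpha_0\bar\zeta\mathbf W^{(0)}=0.$$

If $\alpha_0=0$, then $\alpha_{\pm1}=0$. Otherwise $\zeta\mathbf W^{(0)}$ is a multiple of $\mathbf W^{(-1)}$ on $\Omega$, and so

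$$0=(L^\dagger-i)(\zeta\mathbf W^{(0)})=2\mathbf D(\partial_x+i\partial_y)\mathbf W^{(0)}.$$

Since $\mathbf W^{(0)}$ is real, this contradicts (A3).

Hence there are three points $\mathbf r_l\in\Omega$, and complex vectors $\mathbf c_l$ and $\mathbf k_l$, for which the $3\times3$ matrix

$$\big(\overline{\mathbf W^{(j)}}(\mathbf r_l)\cdot\mathbf c_l\big)\big(\xi_j(\mathbf r_l)\cdot\mathbf k_l\big)$$

is nonsingular. By continuity, the radii $r_l$ can be taken distinct and nonzero.

Write $\psi=\psi_n(r)e^{in\theta}$. The functions $\cos n\theta$ and $\sin n\theta$ are independent on any arc. A real function $h(\mathbf U)$ supported in $\Omega$ can therefore give arbitrary complex values to $\psi_n(r_l)$ and $\psi_n'(r_l)$. Choose it so that $\nabla\psi(\mathbf r_l)=\mathbf k_l$.

The three functions $\overline{\mathbf W^{(j)}}\xi_j\psi$ are then independent on $\Omega$. So there are three functions $\mathbf g$ whose integrals (4) have nonzero determinant. The determinant remains nonzero when $h$ and these functions are approximated by polynomials, in $C^1$ on a ball containing the range of $\mathbf U$. ∎

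The determinant is a polynomial in the coefficients of the couplings. Thus almost every choice of sufficiently high degree has the stated property.

## III. Two-Dimensional Analysis

### A. Existence of the spirals

For a wave rotating at angular velocity $\omega=1+\epsilon\delta/n$, the second equation of (2) gives $w_a=R_ah(\mathbf u)$, where $R_a$ multiplies the harmonic $e^{il\theta}$ by

$$\frac{\epsilon}{i(l-n)+\epsilon(\sigma_a+il\delta/n)}.$$

For $l\ne n$ we have $|l|\le(n+1)|l-n|$. Hence $R_a$, as an operator on $H^1(S^1)$, is smooth in $(\epsilon,\delta)$ up to and including $\epsilon=0$, and

$$R_a=P_n/m_a+O(\epsilon).\tag{8}$$

A change of frequency changes the wavelength, so the new spiral cannot be uniformly close to $\mathbf U$. We therefore seek a profile whose value at radius $r+\phi(r)$ is $\mathbf u=\mathbf U(r,\theta)+\mathbf v(r,\theta)$. We tie the stretch to $\mathbf v$ by $\phi(0)=0$ and

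$$\phi'=q=-\Lambda\mathbf v,\qquad\Lambda\mathbf v=\chi(r)\,\frac{\oint\mathbf U_r\cdot\mathbf D\mathbf v\,d\theta}{\oint\mathbf U_r\cdot\mathbf D\mathbf U_r\,d\theta}.\tag{9}$$

The smooth cutoff $\chi\geq0$ equals 1 for large $r$. It vanishes on a disk of radius at least 1, outside which the denominator is bounded away from zero. The equation to be solved is

$$\mathbf D\nabla_q^2\mathbf u-\omega\partial_\theta\mathbf u+\mathbf f(\mathbf u)+2\epsilon\,\mathrm{Re}\sum_a\mathbf g_a(\mathbf u)R_ah(\mathbf u)=0,\tag{10}$$

where

$$\nabla_q^2=\Big(\frac{1}{1+q}\partial_r\Big)^2+\frac{\partial_r}{(r+\phi)(1+q)}+\frac{\partial_\theta^2}{(r+\phi)^2}.$$

For the moment we treat $\omega$ in (10) as independent of the parameters $(\epsilon,\delta)$ in $R_a$. Since $\gamma_i+\omega\partial_\theta$ is invertible, the non-diffusing components can be eliminated on each circle, by contraction in $H^1(S^1)$ for small $\epsilon$.

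For the diffusing components we use two Banach spaces. The space $Y$ consists of functions $\mathbf F$ for which the mean of $|\mathbf F|^2+|\partial_\theta\mathbf F|^2$ over $l\le r\le l+1$ is bounded in $l\geq0$. The space $X$ consists of functions that belong to $Y$ together with their $\theta$-derivative and their first and second Cartesian derivatives.

By Sobolev embedding, $\|\mathbf v\|_X$ bounds $\sup_r\|\mathbf v\|_{H^1(S^1)}$, $\sup|q|$ and $\sup|q'|$. It therefore also bounds $\sup|\phi/r|$. As $H^1(S^1)$ is an algebra, the left side of (10) is a smooth map into $Y$ for small $\mathbf v\in X$.

At $\epsilon=0$, $\mathbf v=0$, $\omega=1$, the derivative with respect to $(\mathbf v,\omega)$ is

$$T(\mathbf v,\omega_1)=L(\mathbf v-\phi\mathbf U_r)-\omega_1\mathbf V^{(0)}.\tag{11}$$

The Appendix shows that $T:X\times\mathbb R\to Y$ has a bounded right inverse. The implicit function theorem then gives a smooth family of solutions, with $\|\mathbf v\|_X=O(\epsilon)$ and $\omega=1+\epsilon\,\omega_1(\epsilon,\delta)$.

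Differentiate (10) in $\epsilon$ at $\epsilon=0$ and take the product with $\mathbf W^{(0)}$. The argument of $L$ grows at most linearly, so that term drops out. Using (8) and $\xi_0\psi=in\psi$, we get

$$\omega_1(0,\delta)=2\,\mathrm{Re}\sum_a\frac{\langle\mathbf W^{(0)},\mathbf g_a\psi\rangle}{m_a}=\frac2n\,\mathrm{Im}\,K(\delta).$$

The remaining condition, $\delta=n\omega_1(\epsilon,\delta)$, is thus a smooth perturbation of (5), and simple roots persist.

### B. Stability of the spirals

Let $\mathcal V=\{\mathbf y\in\mathcal H:\mathbf D\nabla\mathbf y\in\mathcal H\}$, and let $\mathcal V^*$ be its dual with respect to $\mathcal H$. For a large constant $c$, put

$$G=(\lambda+c-\mathbf D\nabla^2+\partial_\theta)^{-1},\qquad J=\mathbf f'(\mathbf U)+c.$$

Since $\partial_\theta$ is skew in $\mathcal H$, the energy estimate bounds $G:\mathcal V^*\to\mathcal V$ uniformly for $\mathrm{Re}\,\lambda\geq-1$. Moreover,

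$$(\lambda-L)^{-1}=G+GJG+GJ(\lambda-L)^{-1}JG.$$

Together with (A2), this gives

$$(\lambda-L)^{-1}=\sum_j\frac{\mathbf V^{(j)}\langle\mathbf W^{(j)},\cdot\rangle}{\lambda-ij}+O(1)\tag{12}$$

as a map $\mathcal V^*\to\mathcal V$, uniformly in some half-plane $\mathrm{Re}\,\lambda\ge-\lambda_0$ with $\lambda_0>0$.

Now linearize (2) about the new spiral, in the stretched co-rotating coordinates, and consider perturbations proportional to $e^{\omega\lambda t}$. If $\mathbf y$ is the perturbation of $\mathbf u$, those of $w_a$ and $\bar w_a$ are $R_a^\pm h'(\mathbf u)\mathbf y$, where

$$R_a^+=\epsilon[\omega(\lambda+\partial_\theta)-in+\epsilon\sigma_a]^{-1},\qquad R_a^-=\epsilon[\omega(\lambda+\partial_\theta)+in+\epsilon\bar\sigma_a]^{-1}.$$

Fix $0<s_0<\tfrac12\min_a\mathrm{Re}\,\sigma_a$. For $\mathrm{Re}\,\lambda\ge-\epsilon s_0$, these operators are bounded on $\mathcal H$ uniformly in $\epsilon$ and $\lambda$. After division by $\omega$, the eigenvalue problem becomes

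$$(\lambda-L-\epsilon E(\lambda))\,\mathbf y=0,\qquad E(\lambda)=E_0+\frac1\omega\sum_a(\mathbf g_aR_a^++\bar{\mathbf g}_aR_a^-)h'.\tag{13}$$

Here $\epsilon E_0$ collects the changes in the Laplacian and in the local coefficients, and is independent of $\lambda$. The quantities $\mathbf v$, $q$, $q'$ and $\omega-1$ are uniformly $O(\epsilon)$, and the $w_a$ are bounded. Hence $E:\mathcal V\to\mathcal V^*$ is uniformly bounded.

By (12) and a Neumann series, the operator in (13) is invertible in $\mathrm{Re}\,\lambda\ge-\epsilon s_0$ outside three disks $|\lambda-ij|\le C\epsilon$. Its inverse is bounded there uniformly in $\lambda$.

In the $j$th disk, put $\lambda=ij+\epsilon s$, and let $S$ be the resolvent (12) with its $j$th pole removed. Eliminating the part of $\mathbf y$ complementary to $\mathbf V^{(j)}$ leaves the scalar function

$$\Psi_j(s)=s-\langle\mathbf W^{(j)},E(1-\epsilon SE)^{-1}\mathbf V^{(j)}\rangle.$$

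Both eliminations invert operators that are analytic and invertible in this region. The zeros of $\Psi_j$ are therefore the eigenvalues, counted with algebraic multiplicity.

For bounded $s$ with $\mathrm{Re}\,s\geq-s_0$,

$$R_a^+=\frac{P_{n-j}}{s+m_a}+O(\epsilon),\qquad R_a^-=\frac{P_{-n-j}}{s+\bar m_a}+O(\epsilon).$$

Also $h'(\mathbf U)\mathbf V^{(j)}=\xi_jh(\mathbf U)$ and $P_{\pm n-j}\xi_j=\xi_jP_{\pm n}$. Hence

$$\Psi_j(s)=s-\langle\mathbf W^{(j)},E_0\mathbf V^{(j)}\rangle-\sum_a\left[\frac{p_j^a}{s+m_a}+\frac{\overline{p_{-j}^a}}{s+\bar m_a}\right]+O(\epsilon).$$

The constant term need not be computed. System (2) has Euclidean symmetry, and the Goldstone modes of the new spiral lie in $\mathcal H$, so $\Psi_j(0)=0$ exactly. Subtracting the value at $s=0$ gives

$$\Psi_j(s)=sM_j(s)+O(\epsilon).\tag{14}$$

By Rouché's theorem, a zero of $M_j$ with $\mathrm{Re}\,s>0$ yields an unstable eigenvalue. If no $M_j$ has a zero with $\mathrm{Re}\,s\ge0$, then for small $s_0$ the only spectrum in $\mathrm{Re}\,\lambda>-\epsilon s_0$ consists of the three simple symmetry eigenvalues.

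On the complementary subspace the resolvent is then uniformly bounded in the right half-plane. For a semigroup on a Hilbert space, this implies exponential decay (the Gearhart–Prüss theorem [10]). The stability statements of the Proposition follow.

## IV. Three-Dimensional Analysis

### A. Filament tension

Extend the spiral to a straight scroll, and take perturbations proportional to $e^{ik_zz}$. This adds $-k_z^2\mathbf D$ to the linearization. First-order perturbation of the simple eigenvalue $i\omega$ gives [5]

$$\omega\lambda=i\omega-Bk_z^2+O(k_z^4).\tag{15}$$

In particular, negative tension makes the straight scroll linearly unstable.

Put $k_z^2=\epsilon\mu$. Then $E$ acquires the term $-\mu\mathbf D/\omega$, and (14) becomes

$$\Psi_j(s,\mu)=sM_j(s)+\mu\langle\mathbf W^{(j)},\mathbf D\mathbf V^{(j)}\rangle+O(\epsilon).\tag{16}$$

The remainder is analytic in $(s,\mu)$ on a fixed complex neighborhood of the origin, so its derivatives there are also $O(\epsilon)$. The zero of $\Psi_1$ through the origin therefore has slope

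$$ds/d\mu=-B_0/M_1(0)+O(\epsilon).$$

Comparison with (15) gives (7) and completes the proof of the Proposition.

### B. Two vortices with opposite tensions

By the Lemma we may now choose the numbers $p_j^a$ freely. Take one oscillator, with $\sigma=1-i\Delta$ and $p_0=-A/2$, where $A$ and $\Delta$ are real. Equation (5) reads

$$\delta=\frac{A(\delta-\Delta)}{1+(\delta-\Delta)^2}.\tag{17}$$

For $A>0$ it has three roots inside a cusp-shaped region with vertex $(A,\Delta)=(1,0)$.

At $A=2$, $\Delta=0$, the roots are $\delta=0,\pm1$. The middle spiral is unstable, since it has $M_0=(s-1)/(s+1)$. Write $p_1=\rho+i\tau$ and $\overline{p_{-1}}=\rho-i\tau$, with complex $\rho$ and $\tau$. At $\delta=\pm1$, Eqs. (6) and (7) give

$$M_0=\frac{s^2+s+2}{s^2+2s+2},\qquad M_1=\frac{s^2+(2+\rho\pm\tau)s+2(1\pm\tau)}{s^2+2s+2},\tag{18}$$

$$B_\pm=\frac{B_0}{1\pm\tau}+O(\epsilon).$$

Choose a non-real $\tau$ with $\mathrm{Re}(\tau/B_0)>|\mathrm{Re}(1/B_0)|$. Then $\mathrm{Re}\,B_+>0>\mathrm{Re}\,B_-$.

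Since $\tau$ is not real, we can choose $\arg\rho$ so that $\mathrm{Re}\,\rho>0$ and $\tau/\rho$ is imaginary. For large $|\rho|$, the zeros of $M_1$ are

$$-\rho+O(1)\qquad\text{and}\qquad-2(1\pm\tau)/\rho+O(|\rho|^{-2}).$$

Both have negative real part, as do the zeros of $M_0$. Both spirals are therefore stable, which proves part (a) of the Theorem.

As an example, let $\mathbf D=d\,\mathbf I$. Then every spiral of the original medium has tension exactly $d$. Take $\tau=2+2i$ and $\rho=4-2i$. The zeros of $M_1$ are $-4\pm\sqrt{10-4i}$ for the fast spiral and $-2+2i\pm\sqrt{2-4i}$ for the slow one. All lie in the left half-plane, and

$$b_2^{\rm fast}=\tfrac{3}{13}d+O(\epsilon),\qquad b_2^{\rm slow}=-\tfrac15d+O(\epsilon).$$

In this example the fast scroll is spectrally stable at every $k_z\neq0$. At $s=i\nu$, the real parts of $M_0$ and $M_1$ are positive multiples of $(2-\nu^2)^2+2\nu^2$ and $\nu^4+8\nu^2+8\nu+12$, respectively. Both are positive, so $\mathrm{Re}\,M_j>0$ for $\mathrm{Re}\,s\ge0$. Hence $sM_j(s)+d\mu$ has no zero there for any $\mu>0$.

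By (16), this settles $\mu$ in any compact subinterval of $(0,\infty)$. For small $\mu$, the critical zero moves left, with slope $-d/M_j(0)+O(\epsilon)$. For large $\mu$, the term $-dk_z^2$ shifts the three exceptional disks of Sec. III B into the left half-plane.

### C. Any number of vortices with prescribed tensions

We assign one narrow resonance to each vortex. Let $\delta_a=4^{-a}$ for $a=1,\dots,N$. No three of these numbers form an arithmetic progression. For small $\gamma>0$, put

$$m=\gamma(1+i),\qquad\sigma_a=m-i\delta_a.$$

At $\delta=\delta_l$ we then have $m_a=m+i(\delta_l-\delta_a)$. All estimates below refer to this value of $\delta$ and to $\mathrm{Re}\,s\geq0$.

*Frequencies.* Write $p_0^a=mC_a$ and impose $K(\delta_l)=1+i\delta_l/2$ for all $l$. The matrix of this linear system for the $C_a$ is the identity plus $O(\gamma)$. It has a solution

$$C_l=1+i\delta_l/2+O(\gamma),$$

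and every $\delta_l$ is then a root of (5).

*Stability of the phase.* Let $\nu_0>0$ be at most half the smallest gap between the $\delta_a$. For $|s|\le\nu_0$,

$$M_0(s)=1+\frac{C_l}{s+m}+\frac{\bar C_l}{s+\bar m}+O(\gamma).$$

Write $C_l=C'+iC''$, so that $|C''|<C'$. At $s=i\nu$, the sum of the two fractions has real part

$$\frac{2\gamma\,[\,2\gamma^2(C'+C'')+(C'-C'')\nu^2\,]}{|s+m|^2\,|s+\bar m|^2}>0.$$

By the maximum principle, its real part is positive throughout the right half-plane. Hence $\mathrm{Re}\,M_0\ge1-O(\gamma)$ for $|s|\leq\nu_0$.

For $|s|\ge\nu_0$, we use $\mathrm{Re}\,K(\delta_l)=1$ to write

$$sM_0(s)=s+2-\sum_a\left[\frac{mC_a}{s+m_a}+\frac{\bar m\bar C_a}{s+\bar m_a}\right].$$

The terms with $a=l$ are $O(\gamma)$. The other poles approach the points $\pm i(\delta_l-\delta_a)$, which are all distinct. So at any given $s$, all the fractions but at most one are $O(\gamma)$. The remaining one has modulus at most $\sqrt2|C_a|<3/2$. Therefore

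$$\mathrm{Re}\,(sM_0)\geq\tfrac12-O(\gamma).$$

Thus $M_0$ has no zero in the closed right half-plane. In particular, the root $\delta_l$ is simple.

*Stability of the position, and tension.* Since $B_l/B_0\notin(-\infty,0]$, there is a number $t_l$ with $t_l^2=2B_0/B_l$ and $\mathrm{Re}\,t_l>0$. Define $\alpha_l$ and $\beta_l$ by

$$Q_l(t)=\frac{(t+t_l)^2}{t^2+2t+2}=1+\frac{\alpha_l}{t+1+i}+\frac{\beta_l}{t+1-i},$$

and choose $p_1^l=\gamma m\alpha_l$ and $\overline{p_{-1}^l}=\gamma\bar m\beta_l$.

In (6), the terms with $a\ne l$ have numerators $O(\gamma^2)$ and denominators of modulus at least $\nu_0\gamma$. Hence, uniformly in the closed right half-plane,

$$M_1(s)=Q_l(s/\gamma)+O(\gamma).$$

As $|Q_l|$ is bounded away from zero there, $M_1$ has no zeros there for small $\gamma$. Also $M_1(0)=B_0/B_l+O(\gamma)$.

Fix a small $\gamma$, and then let $\epsilon$ be small. The Proposition gives $N$ stable spirals with distinct frequencies, whose coefficients are $B_l+O(\gamma)+O(\epsilon)$.

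*Exact values.* Let the target values $\mathbf b$ used in this construction range over a small closed polydisk about $\mathbf B=(B_1,\dots,B_N)$. The coefficients actually obtained are $\mathbf b+\mathbf e(\mathbf b)$, where $\mathbf e$ is continuous. The estimates above are uniform in $\mathbf b$, so for small $\gamma$ and then small $\epsilon$ the map $\mathbf b\mapsto\mathbf B-\mathbf e(\mathbf b)$ takes the polydisk into itself. By Brouwer's theorem it has a fixed point, at which the coefficients equal $\mathbf B$. This proves part (b). ∎

## V. Discussion

The pair of vortices computed in Ref. [2] is an instance of a much wider phenomenon. Our conclusions are as follows.

1. Any medium (1) with a spiral satisfying the hypotheses of the Theorem acquires any desired number of stable vortices under suitable, arbitrarily weak, after-oscillations.
2. Coexistence and two-dimensional stability place no restriction on the tensions. In particular, the slower vortex need not be the one with negative tension.
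3. A coupling of order $\epsilon$ changes the tension by an amount of order one. Weak slow variables that are negligible for the period can therefore decide three-dimensional stability.
4. The predictions need only three integrals per oscillator, which can be evaluated with existing RF methods [11].

The frequency selection in (5) is a spatially extended form of the classical hysteresis of an oscillator coupled to resonators [12]. The factor $1/M_1(0)$ has an analogue in the rescaling of phase response curves by delayed feedback [13]. What is added here is the effect on translations, its independence from the effect on the phase, and the proof for spirals on the whole plane.

The results have limits. Assumptions (A1)–(A3) describe an ordinary non-meandering spiral, but we have not verified them for particular kinetics. Stability means linear stability in a weighted norm. The couplings are chosen mathematically, and the periods differ only by $O(\epsilon)$. The two-variable FHN model of Ref. [2] has a large difference of periods, so it is not itself in this weak-coupling regime.

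*Conversion by curvature.* We have not proved anything about nonlinear transitions between the vortices, but the following formal argument suggests what to expect. The $w_a$ are bounded independently of $\epsilon$, so in RF theory they contribute at most $O(\epsilon)$ to the filament velocity. Curvature contributes $\kappa\,\mathrm{Re}\,B_0$ to the normal velocity. If the original tension is positive, a vortex with negative tension should therefore begin to contract once $\kappa$ exceeds a threshold of order $\epsilon$. This agrees qualitatively with the conversion observed in Ref. [2].

## Appendix: Solvability in the far field

We construct a bounded right inverse of (11). The compactness step is a standard argument from the theory of limit operators [14].

*A candidate solution.* Given $\mathbf F\in Y$, extend it by zero in the non-diffusing components, and put $\omega_1=-\langle\mathbf W^{(0)},\mathbf F\rangle$. By (A2), the equation $L\mathbf y=\mathbf F+\omega_1\mathbf V^{(0)}$ has a unique solution with $\langle\mathbf W^{(0)},\mathbf y\rangle=0$. It belongs to $\mathcal H$ for every small $\eta$. Define

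$$\phi'+\chi\phi=-\Lambda\mathbf y,\qquad\phi(0)=0,\qquad\mathbf v=\mathbf y+\phi\mathbf U_r.$$

Then (9) holds, $T(\mathbf v,\omega_1)=\mathbf F$, and the local mean squares of $\mathbf v$ grow more slowly than any exponential. It remains to show that $\|\mathbf v\|_X\le C\|\mathbf F\|_Y$.

Differentiating the equation for $\mathbf U$ in $r$ gives $L\mathbf U_r=\mathbf D(r^{-2}\mathbf U_r+2r^{-3}\mathbf U_{\theta\theta})$. Hence

$$\mathcal A\mathbf v=\mathbf F+\omega_1\mathbf V^{(0)}+\mathbf D\Big[\Big(\frac qr+\frac\phi{r^2}\Big)\mathbf U_r+\frac{2\phi}{r^3}\mathbf U_{\theta\theta}\Big],\tag{19}$$

where

$$\mathcal A\mathbf v=L\mathbf v+\mathbf D\big[2(\Lambda\mathbf v)\mathbf U_{rr}+(\Lambda\mathbf v)'\mathbf U_r\big].$$

Eliminate the non-diffusing components using $(\gamma_i+\partial_\theta)^{-1}$. This adds only bounded operators acting on each circle, so below we may take $\mathbf D>0$.

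For compactly supported $\mathbf v$,

$$\|(\mathbf D\nabla^2-\partial_\theta)\mathbf v\|^2=\|\mathbf D\nabla^2\mathbf v\|^2+\|\partial_\theta\mathbf v\|^2$$

in $L^2$. Absorbing the lower-order terms gives

$$\|\mathbf v\|_*:=\|\mathbf v\|+\|\partial_\theta\mathbf v\|+\|\nabla\mathbf v\|+\|\nabla\nabla\mathbf v\|\le C(\|\mathcal A\mathbf v\|+\|\mathbf v\|).\tag{20}$$

Radial cutoffs commute with $\partial_\theta$, so the local form of (20) holds on annuli, uniformly in their radius.

*The operator at infinity.* As $r\to\infty$, $\mathcal A$ tends, up to a rotation, to an operator $\mathcal A_\infty$ on the cylinder $\mathbb R\times S^1$. In the variables $(r,\theta+kr)$ its coefficients do not depend on $r$. Put $\mathbf e=k\mathbf U_\infty'$, so that the limiting functional satisfies $\Lambda_\infty\mathbf e=1$. Replacing $\partial_r$ by an imaginary $\nu$ gives

$$\mathcal A_\infty(\nu)=L_\infty(\nu)+\mathbf D(2k\mathbf e'+\nu\mathbf e)\Lambda_\infty.$$

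For $\nu\neq0$ this equals $L_\infty(\nu)(1+\nu^{-1}\mathbf e\Lambda_\infty)$. Both factors are invertible, the second because $1+1/\nu\neq0$.

If $\mathcal A_\infty(0)\mathbf v=0$, the range condition in (A1) forces $\Lambda_\infty\mathbf v=0$. Then $\mathbf v$ is a multiple of $\mathbf e$, and hence zero. Having Fredholm index zero, $\mathcal A_\infty(0)$ is also invertible.

The inverses remain bounded as $|\nu|\to\infty$, because $|D_{ii}(ikl+\nu)^2-il|\to\infty$ uniformly in the harmonic $l$. By Plancherel's theorem, $\|\mathbf v\|\le C_0\|\mathcal A_\infty\mathbf v\|$ on the cylinder.

*Distant annuli.* Fix a width $R$. We claim that

$$\|\mathbf v\|\le2C_0\|\mathcal A\mathbf v\|\tag{21}$$

in $L^2(dr\,d\theta)$, for every $\mathbf v$ supported in a sufficiently distant annulus of width $3R$.

Otherwise there is a sequence of functions of unit norm, with supports moving to infinity, for which $\|\mathcal A\mathbf v\|<1/(2C_0)$. By (20), their $r$- and $\theta$-derivatives are bounded. After shifts and rotations, a subsequence converges strongly on the cylinder. The terms $r^{-1}\partial_r\mathbf v$ and $r^{-2}\partial_\theta^2\mathbf v$ tend to zero as distributions. The limit has unit norm and satisfies $\|\mathcal A_\infty\mathbf v\|\le1/(2C_0)$, which is a contradiction.

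Combining (20) and (21) gives $\|\mathbf v\|_*\leq C\|\mathcal A\mathbf v\|$ on such annuli, with $C$ independent of $R$.

*Boundedness.* Return to the candidate solution. Let $n_l$ be its $*$-norm on $lR\le r\le(l+1)R$, taken in the root-mean-square sense, and let $\hat n_l=\max_{l'\le l}n_{l'}$. Multiply $\mathbf v$ by a cutoff equal to 1 on this annulus and supported in it and its two neighbors.

The commutator of the cutoff with $\mathcal A$ contributes at most $C\hat n_{l+1}/R$. So does the last term of (19), because $\phi/r$ is an average of $q$. Hence, for all large $l$,

$$n_l\le C\|\mathbf F\|_Y+(C/R)\,\hat n_{l+1}.$$

Fix $R\geq2C$. The finitely many remaining annuli are controlled by the bound on $\mathbf y$ in $\mathcal H$ and the local form of (20). Thus, for all $l$,

$$\hat n_l\le C'\|\mathbf F\|_Y+\tfrac12\hat n_{l+1}.$$

Since $\hat n_l$ grows subexponentially, iteration gives $\hat n_l\le2C'\|\mathbf F\|_Y$. Differentiating (19) in $\theta$ and using the local form of (20) once more gives the same type of bound for $\partial_\theta\mathbf v$. Therefore $\|\mathbf v\|_X\le C''\|\mathbf F\|_Y$, as required.

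*The new spirals are Archimedean.* Take any limit, as $r\to\infty$, of shifts of a solution constructed in Sec. III A. It is a small solution of the cylinder version of (9) and (10). The cutoff argument above also bounds $\mathcal A_\infty$ below in the uniform norms, so that small solution is unique. It is therefore invariant under $(r,\theta)\mapsto(r+c,\theta-kc)$ for every $c$. Hence $q$ tends to a constant $q_\infty$, and the far field is a wave train of wavenumber $k/(1+q_\infty)$.
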